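\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Nonlinear elliptic boundary value problems with\\ Gaussian white noise loads have linear limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elliptic systems $-\nabla\cdot A(x,\nabla X)+\lambda X=\dot W$ driven by Gaussian white noise are considered on bounded Lipschitz domains in every dimension $d\ge2$, under Dirichlet, Neumann or Robin conditions. The nonlinearity is only assumed to be Lipschitz and strongly monotone. Since $\nabla X$ is not a function, the problem has to be defined by approximation.

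It is proved that the nonlinearity never survives. The centered approximate solutions are relatively compact in mean square, and every limit is the Gaussian solution of a linear problem with the same noise and a deterministic coefficient. This holds for smoothed noise and for finite elements, even if $A$ changes arbitrarily with the approximation within fixed ellipticity bounds. The statement is false for $d=1$.

In the plane the coefficient is identified and shown to be independent of the discretization. It is given by a quasilinear parabolic system, for which global existence, uniqueness and smoothness are established.
\end{abstract}

\section{Introduction}

Let $D\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain with outer normal $n$, and let $\dot W$ be $\R^m$-valued Gaussian white noise. This paper concerns the boundary value problem (BVP)
\begin{equation}\label{eq:bvp}
\left\{
\begin{array}{ll}
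-\nabla\cdot A(x,\nabla X)+\lambda X=\dot W&\text{in }D,\\[2pt]
X=0\quad\text{or}\quad A(x,\nabla X)n+\beta X=0&\text{on }\partial D,
\end{array}\right.
\end{equation}
where $\lambda>0$ and $\beta\ge0$. The map $A(x,\cdot)$ is Lipschitz and strongly monotone. It need not be differentiable, close to a linear map, or the gradient of an energy.

Elliptic problems with white noise loads go back to Walsh \cite{walsh}. Buckdahn and Pardoux \cite{BP} solved semilinear Dirichlet problems for $d\le3$, and finite elements for semilinear problems were analysed in \cite{CYY}. Lasanen, Roininen and Huttunen \cite{LRH} treated the linear Neumann and Robin problems in all dimensions. They showed that the solution is $\widehat T\dot W$, where $\widehat T$ is the measurable linear extension of the ordinary solution operator, and that finite element approximations converge to it. Such fields serve as priors in Bayesian inversion \cite{RHL}, where one also looks for non-Gaussian priors that are stable under mesh refinement. Nonlinear problems were left open in the conclusions of \cite{LRH}.

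The difficulty in \eqref{eq:bvp} is the size of the gradient. If the noise is resolved down to the length $h$, then $\nabla X$ is of order $\sqrt{\log(1/h)}$ for $d=2$ and of order $h^{1-d/2}$ for $d\ge3$. The problem is thus critical in the plane and supercritical above it, and lies outside subcritical theories such as \cite{hairer}.

The closest earlier work is that of Armegioiu, Goldman, Grotto and Trevisan \cite{AGGT}. Answering a question from \cite{ATV}, they found the leading term of the diverging energy of the scalar $p$-Poisson equation on the two-dimensional torus, in terms of a martingale problem and a parabolic Monge--Amp\`ere flow. That term is carried by the small scales, and it does not determine the limit of the solution. Gaussian or trivial limits are known for several other nonlinear models. Examples are one-dimensional total variation priors \cite{LS}, lattice gradient fields \cite{NS}, the planar Allen--Cahn equation \cite{HRW}, and planar heat equations with attenuated multiplicative noise \cite{DG1,DG2}.

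The main result of the present paper, Theorem \ref{thm:main}, determines all possible limits of \eqref{eq:bvp} in all dimensions $d\ge2$. Let $X_h$ be approximate solutions, obtained for example by smoothing the noise or by the finite element method. The nonlinearity may depend on $x$ and $h$ in any way that respects fixed ellipticity bounds, and any deterministic counterterm may be added to the load. Then every sequence $h\to0$ has a subsequence along which
\[
X_h-\E X_h\longrightarrow\widehat T_a\dot W\quad\text{in }L^2(\Omega;H^s(D)),\qquad s<2-d/2 .
\]
Here $T_a$ is the solution operator of a \emph{linear} BVP with a \emph{deterministic} coefficient $a(x)$. Hence, once matrix coefficients are allowed, the linear theory of \cite{LRH} already contains every centered field that can be obtained from \eqref{eq:bvp} in this way.

The proof uses no information on the small-scale structure of $X_h$. We study the response of $X_h$ to an additional deterministic load. In the limit this response is governed by a local, random nonlinearity. When $d\ge2$, the gradient can be shifted by a given matrix on an arbitrarily small ball by a load of bounded Cameron--Martin norm. This forces the limiting nonlinearity to be additive, and the zero-one law then makes it deterministic.

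For $d=2$ we also compute $a$ and show that it does not depend on the discretization (Theorem \ref{thm:plane}). It is the derivative, at time one, of the solution of a parabolic system that renormalizes $A$. The system reduces to the flow of \cite{AGGT} in the scalar variational case. Its regularity in the general case is proved in Theorem \ref{thm:flow}.

The paper is arranged as follows. Section \ref{sec:prel} collects facts on Gaussian measures, and Section \ref{sec:approx} defines the approximations. Section \ref{sec:linear} proves the main theorem. Sections \ref{sec:flow} and \ref{sec:plane} deal with the planar coefficient. Section \ref{sec:further} gives examples, a convergence result for $d\ge3$, and the extension to nonlinear reaction and boundary terms.

\section{Measure theoretic preliminaries}\label{sec:prel}

Functions take values in $\R^m$ or in $\M=\R^{m\times d}$ unless they are clearly scalar, and functions on $D$ are extended by zero. We set $V=H^1_0(D)$ for the Dirichlet problem and $V=H^1(D)$ otherwise, and write
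\[
[u,\phi]=\lambda\int_Du\cdot\phi\,dx+\beta\int_{\partial D}u\cdot\phi\,dS .
\]
An element of $L^2(\R^d)$ acts on $V$ by integration over $D$. All Hilbert spaces are separable, and $s_n(N)$ denotes the $n$th singular value of an operator $N$.

Let $\Omega=\R^{\mathbb N}$ carry the standard Gaussian product measure $\mathbb P$, and let $(\varphi_n)$ be an orthonormal basis of $L^2(\R^d)$. We realize the white noise as $\dot W(\phi)=\sum_n\omega_n(\phi,\varphi_n)$. The measurable linear extension of a Hilbert--Schmidt operator $N:L^2(\R^d)\to\HH$ is
\[
\widehat N\dot W=\sum_n\omega_nN\varphi_n,\qquad \E\|\widehat N\dot W\|^2=\|N\|_{HS}^2 .
\]
For $k\in L^2(\R^d)$ we write $\omega+k=(\omega_n+(k,\varphi_n))_n$. This shift adds $Nk$ to $\widehat N\dot W$. By the Cameron--Martin formula and the Cauchy--Schwarz inequality, every event $E$ satisfies
\begin{equation}\label{eq:CM}
\mathbb P(\omega+k\in E)\le e^{\|k\|_{L^2}^2/2}\,\mathbb P(E)^{1/2}.
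\end{equation}
We also use the zero-one law: if $F(\omega+k)=F(\omega)$ a.s.\ for each $k\in L^2(\R^d)$, then the random variable $F$ is a.s.\ constant. See \cite{bog} for these facts and for the Gaussian Poincar\'e inequality.

\begin{lemma}\label{lem:var}
Let $N:L^2(\R^d)\to\HH_1$ be Hilbert--Schmidt, let $\Phi:\HH_1\to\HH_2$ be $1$-Lipschitz, and let $O:\HH_2\to\HH_3$ be bounded and linear. Then $F=O\Phi(\widehat N\dot W)$ satisfies
\[
\E\|F-\E F\|^2\le\sup_{\|G\|\le1}\|OGN\|_{HS}^2\le2\sum_ns_n(O)^2s_n(N)^2,
\]
where $G$ ranges over linear operators from $\HH_1$ to $\HH_2$.
\end{lemma}

\begin{proof}
Truncate the series for $\widehat N\dot W$. On the resulting finite-dimensional space $\Phi$ is a.e.\ differentiable, with a derivative of norm at most one. The Poincar\'e inequality gives the first bound, which persists when the truncation is removed. The second follows from $s_{2n-1}(OGN)\le s_n(O)s_n(N)$.
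\end{proof}

\section{Approximations}\label{sec:approx}

\begin{definition}
Fix $\Lambda\ge1$. The class $\mathcal M$ consists of the maps $A:\M\to\M$ such that
\begin{equation}\label{eq:mon}
(A(p)-A(p'))\cdot(p-p')\ge\Lambda^{-1}\max\{|p-p'|^2,|A(p)-A(p')|^2\}
\end{equation}
for all $p,p'$. The set of linear maps in $\mathcal M$ is denoted by $\mathcal E$.
\end{definition}

The class $\mathcal M$ is convex, and its members are $\Lambda$-Lipschitz. Every strongly monotone Lipschitz map belongs to $\mathcal M$ for some $\Lambda$.

\begin{definition}\label{def:scheme}
An \emph{approximation scheme} consists of closed subspaces $V_h\subset V$ and Hilbert--Schmidt operators $R_h:L^2(D)\to L^2(\R^d)$, bounded in operator norm, such that as $h\to0$
\begin{enumerate}
\item[(i)] $R_h\phi\to\phi$ for every $\phi\in L^2(D)$,
\item[(ii)] $\dist(\phi,V_h)\to0$ for every $\phi\in V$,
\item[(iii)] $\sup\{\dist(\chi v,V_h):v\in V_h,\ \|v\|_V\le1\}\to0$ for every scalar $\chi\in C_c^\infty(D)$.
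\end{enumerate}
Distances are taken in $V$. The approximate load is $\dot W_h=\widehat{R_h^*}\dot W\in L^2(D)$.
\end{definition}

\begin{example}\label{ex:schemes}
One may take $V_h=V$ and $R_h\phi=\rho_h*\phi$, where $\rho_h=h^{-d}\rho(\cdot/h)$ and $\rho\in C_c^\infty(\R^d)$ is even with integral one. On a polyhedral domain, $V_h$ may be a Lagrange finite element space on a quasi-uniform mesh of size $h$, with $R_h$ the $L^2$-projection onto $V_h$ or onto the piecewise constants. Condition (iii) is then the superapproximation property \cite{NiS}. The first choice of $R_h$ gives the usual Ritz--Galerkin method.
\end{example}

Let $A_h(x,p)$ be measurable in $x$, with $A_h(x,\cdot)\in\mathcal M$ and $A_h(x,0)=0$, and let $f_h\in V^*$. Both are deterministic and otherwise arbitrary. For $\ell\in V^*$, let $S_h(\ell)$ be the solution $u\in V_h$ of
\begin{equation}\label{eq:discrete}
\int_DA_h(x,\nabla u)\cdot\nabla\phi\,dx+[u,\phi]=\langle f_h+\ell,\phi\rangle\qquad\text{for all }\phi\in V_h .
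\end{equation}
By strong monotonicity $S_h:V^*\to V$ is well defined and Lipschitz, uniformly in $h$. The \emph{approximate solution} of \eqref{eq:bvp} is
\[
X_h=S_h(\dot W_h).
\]
For a measurable $a:D\to\mathcal E$, we denote by $T_a\ell\in V$ the solution $u$ of the linear problem
\[
\int_Da\nabla u\cdot\nabla\phi\,dx+[u,\phi]=\langle\ell,\phi\rangle\qquad\text{for all }\phi\in V .
\]

For $s<1$ the embedding $V\to H^s(D)$ has singular values $O(n^{-(1-s)/d})$, as one sees by extending functions to a torus. Let $N_h$ be $R_h^*$ regarded as a map into $V^*$. Then $s_n(N_h)\le Cn^{-1/d}$. By (i) and Rellich's theorem, $N_h$ converges in operator norm to the compact map $L^2(\R^d)\to V^*$, $k\mapsto k$.

\begin{definition}
A bounded operator $O$ between Hilbert spaces is \emph{admissible} if $\sum_ns_n(O)^2n^{-2/d}<\infty$.
\end{definition}

The embedding $V\to H^s(D)$ is admissible for $s<2-d/2$. If $O:V\to\HH$ is admissible, then $OT_a$ is Hilbert--Schmidt on $L^2(\R^d)$. The next lemma is a compactness criterion of the kind found in \cite{DMN}.

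\begin{lemma}\label{lem:compact}
Let $\Phi_h:V^*\to\HH_2$ be uniformly Lipschitz, let $O:\HH_2\to\HH_3$ be admissible, and let $F_h=O\Phi_h(\dot W_h)$. Along any sequence $h\to0$, the variables $F_h-\E F_h$ are relatively compact in $L^2(\Omega;\HH_3)$.
\end{lemma}

\begin{proof}
The operator $O$ is compact, because $\sum_n n^{-2/d}=\infty$. By Lemma \ref{lem:var}, replacing it by its best approximation of rank $j$ causes a mean square error of at most $C\sum_ns_{n+j}(O)^2n^{-2/d}$. This tends to zero as $j\to\infty$, so we may assume that $F_h$ is real-valued.

Let $F_h^j=\E[F_h\mid\omega_1,\dots,\omega_j]$, and let $\pi_j$ be the projection onto the span of $\varphi_1,\dots,\varphi_j$. Applying Lemma \ref{lem:var} conditionally gives $\E|F_h-F^j_h|^2\le C\|N_h(I-\pi_j)\|^2$. This tends to zero as $j\to\infty$, uniformly along the sequence. For fixed $j$ the functions $F^j_h-\E F_h$ are centered and equi-Lipschitz on $\R^j$, so they are relatively compact in $L^2(\Omega)$.
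\end{proof}

\section{Linearity of the limit}\label{sec:linear}

\begin{theorem}\label{thm:main}
Let $d\ge2$, and let $X_h$ be as in Section \ref{sec:approx}. Every sequence $h\to0$ has a subsequence for which there is a deterministic measurable $a:D\to\mathcal E$ such that
\begin{equation}\label{eq:main}
O(X_h-\E X_h)\longrightarrow\widehat{OT_a}\,\dot W\quad\text{in }L^2(\Omega;\HH)
\end{equation}
for every admissible $O:V\to\HH$. In particular, $X_h-\E X_h\to\widehat T_a\dot W$ in $L^2(\Omega;H^s(D))$ for all $s<2-d/2$.
\end{theorem}

\begin{remark}
If $A_h$ is odd in $p$ and $f_h=0$, then $\E X_h=0$. Every measurable $a:D\to\mathcal E$ occurs in the theorem, since we may take $A_h=a$. The Cameron--Martin space of the limit is $T_a(L^2)$. The limit therefore satisfies the measurable boundary condition of \cite{LRH}, with the conormal derivative $(a\nabla X)n$ in place of $\partial_nX$.
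\end{remark}

\begin{remark}
The restriction $d\ge2$ is necessary. For $d=1$ the noise is a random element of $V^*$ with full support. If $A_h=A$ and $f_h=0$, then $X_h$ converges to the ordinary solution of \eqref{eq:bvp}, which in general is not an affine function of $\dot W$.
\end{remark}

For $\ell\in V^*$ define the responses of the solution and of the flux by
\[
w_h(\ell)=S_h(\dot W_h+\ell)-X_h,\qquad
q_h(\ell)=A_h(\cdot,\nabla X_h+\nabla w_h(\ell))-A_h(\cdot,\nabla X_h).
\]
They vanish for $\ell=0$. As maps into $V$ and $L^2(D)$, they are uniformly Lipschitz in $(\ell,\dot W_h)\in V^*\times V^*$. In particular they stay bounded as $h\to0$.

Let $\mathcal K=\{b\in\mathcal M:b(0)=0\}$. This set is convex, and it is compact for the norm $\|b\|_*=\sup_p|b(p)|/(1+|p|^2)$. For $e\in\M$ put $\tau_eb(p)=b(p+e)-b(e)$. For $b,b'\in\mathcal K$ we have
\begin{equation}\label{eq:tau}
\|\tau_{e'}b'-\tau_eb\|_*\le2\Lambda|e'-e|+C_e\|b'-b\|_* .
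\end{equation}
The following lemma is a random version of Tartar's compactness theorem for monotone operators \cite{tartar}.

\begin{lemma}\label{lem:local}
Every sequence $h\to0$ has a subsequence for which there is a measurable $\bar A:D\times\Omega\to\mathcal K$ with the following properties. Almost surely, for all $\ell\in V^*$,
\[
w_h(\ell)\rightharpoonup w(\ell)\ \text{ in }V,\qquad q_h(\ell)\rightharpoonup\bar A(\cdot,\nabla w(\ell))\ \text{ in }L^2(D),
\]
where
\begin{equation}\label{eq:limit}
\int_D\bar A(x,\nabla w(\ell))\cdot\nabla\phi\,dx+[w(\ell),\phi]=\langle\ell,\phi\rangle\qquad\text{for all }\phi\in V.
\end{equation}
Moreover, for each $k\in L^2(\R^d)$, almost surely and for a.e.\ $x$,
\begin{equation}\label{eq:cocycle}
\bar A(x;\omega+k)=\tau_{\nabla w(k;\omega)(x)}\bar A(x;\omega).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:compact} to countably many dense linear functionals of $w_h(\ell)$ and $q_h(\ell)$, with $\ell$ in a countable dense set. These bounded random variables converge a.s.\ along a diagonal subsequence. By the Lipschitz bounds, the weak limits $w(\ell)$ and $q(\ell)$ then exist a.s.\ for all $\ell$, and they are Lipschitz in $\ell$. Subtracting two instances of \eqref{eq:discrete} gives
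\begin{equation}\label{eq:response}
\int_Dq_h(\ell)\cdot\nabla\phi\,dx+[w_h(\ell),\phi]=\langle\ell,\phi\rangle,\qquad\phi\in V_h .
\end{equation}
By (ii), the limits satisfy this identity for all $\phi\in V$.

Let $\delta$ denote the difference between the values at $\ell$ and $\ell'$, and let $0\le\chi\in C_c^\infty(D)$. By (iii) we may test \eqref{eq:response} with $\chi\,\delta w_h$, up to an error that tends to zero. By Rellich's theorem and the limit identity,
\[
\int\chi\,\delta q_h\cdot\nabla\delta w_h\longrightarrow\int\chi\,\delta q\cdot\nabla\delta w .
\]
Now \eqref{eq:mon} and weak lower semicontinuity give
\begin{equation}\label{eq:pointwise}
\delta q\cdot\nabla\delta w\ge\Lambda^{-1}\max\{|\nabla\delta w|^2,|\delta q|^2\}\quad\text{a.e. in }D.
\end{equation}
Hence $\langle\delta\ell,\delta w\rangle\ge c(\|\delta q\|^2_{L^2}+\|\delta w\|_V^2)\ge c'\|\delta\ell\|_{V^*}^2$. Thus $w:V^*\to V$ is Lipschitz and strongly monotone, and therefore bijective. Its inverse is obtained by iterating a contraction, so it is measurable in $\omega$.

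Exhaust $D$ by open sets $D_j\Subset D$. For rational $p\in\M$ choose $v\in C_c^\infty(D)$ with $\nabla v=p$ on $D_j$, and set $\bar A(x,p)=q(w^{-1}(v))(x)$ on $D_j$. By \eqref{eq:pointwise} these definitions are consistent and extend to an element of $\mathcal K$ for a.e.\ $x$. The same inequality gives $q(\ell)=\bar A(\cdot,\nabla w(\ell))$ for every $\ell$.

Finally, $w_h(\ell;\omega+k)=w_h(\ell+N_hk;\omega)-w_h(N_hk;\omega)$, and the same holds for $q_h$. We may pass to the limit, since $N_hk\to k$ in $V^*$ and the shift preserves null sets. The limiting identities and the surjectivity of $w$ give \eqref{eq:cocycle}.
\end{proof}

\begin{lemma}\label{lem:additive}
The map $\bar A(y;\omega)$ is linear for a.e.\ $(y,\omega)$.
\end{lemma}

\begin{proof}
By Lebesgue's differentiation theorem and Fubini's theorem, a.e.\ $y\in D$ satisfies
\begin{equation}\label{eq:lebesgue}
r^{-d}\int_{B_{r}(y)}\|\bar A(x)-\bar A(y)\|_*^2\,dx\longrightarrow0\quad\text{a.s. as }r\to0.
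\end{equation}
Fix such a point, and let $\bar A_r(\omega)$ be the average of $\bar A(\cdot;\omega)$ over $B_r(y)$. Fix deterministic $e\in\M$ and $b\in\mathcal K$, and a function $v\in C_c^\infty(B_2(0))$ with $\nabla v=e$ on $B_1(0)$. Below, $r\to0$ along a sequence, and constants may depend on $e$ but not on $b$. Set
\[
v_r(x)=r\,v\Big(\frac{x-y}r\Big),\qquad k_r=-\nabla\cdot b(\nabla v_r)+\lambda v_r .
\]
Since $b$ is Lipschitz, $b(0)=0$ and $d\ge2$,
\begin{equation}\label{eq:cost}
\|k_r\|_{L^2}\le Cr^{d/2-1}\le C,\qquad\|k_r\|_{V^*}\le Cr^{d/2}.
\end{equation}
We compute $\bar A_r(\omega+k_r)$ in two ways.

The function $v_r$ solves \eqref{eq:limit} with the load $k_r-\nabla\cdot(\bar A(\cdot,\nabla v_r)-b(\nabla v_r))$. By stability and \eqref{eq:lebesgue},
\[
\limsup_{r\to0}r^{-d/2}\|w(k_r)-v_r\|_V\le C\|\bar A(y)-b\|_* .
\]
On $B_r(y)$ we have $\nabla v_r=e$. Therefore \eqref{eq:cocycle}, \eqref{eq:tau} and \eqref{eq:lebesgue} give
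\begin{equation}\label{eq:first}
\limsup_{r\to0}\|\bar A_r(\omega+k_r)-\tau_e\bar A(y;\omega)\|_*\le C\|\bar A(y;\omega)-b\|_*\quad\text{a.s.}
\end{equation}

On the larger ball of radius $\sqrt r$ the shift is negligible. Indeed, \eqref{eq:cocycle} and the second bound in \eqref{eq:cost} give
\[
\|\bar A_{\sqrt r}(\omega+k_r)-\bar A_{\sqrt r}(\omega)\|_*\le Cr^{d/4}.
\]
By \eqref{eq:lebesgue}, both $\bar A_r$ and $\bar A_{\sqrt r}$ tend to $\bar A(y)$, so their difference tends to zero in probability. By \eqref{eq:CM} and the first bound in \eqref{eq:cost}, this remains true when the difference is evaluated at $\omega+k_r$. Hence $\bar A_r(\omega+k_r)\to\bar A(y;\omega)$ in probability.

Comparison with \eqref{eq:first} yields $\|\bar A(y)-\tau_e\bar A(y)\|_*\le C\|\bar A(y)-b\|_*$ a.s. Let $b$ and $e$ run through countable dense sets. Almost surely $\tau_e\bar A(y)=\bar A(y)$ for all $e$. So $\bar A(y)$ is additive and continuous, hence linear.
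\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the subsequence of Lemma \ref{lem:local}. By Lemma \ref{lem:additive}, $\bar A(x,p;\omega)=a(x;\omega)p$. Then \eqref{eq:cocycle} reads $a(\cdot;\omega+k)=a(\cdot;\omega)$, so $a$ is deterministic by the zero-one law. Thus, almost surely and for all $\ell\in V^*$,
\begin{equation}\label{eq:linresp}
w_h(\ell)\rightharpoonup T_a\ell,\qquad q_h(\ell)\rightharpoonup a\nabla T_a\ell .
\end{equation}
By Lemma \ref{lem:compact}, the variables $O(X_h-\E X_h)$ are relatively compact. Let $Z$ be a limit point. Since $X_h(\omega+k)-X_h(\omega)=w_h(N_hk)$, we have $Z(\omega+k)-Z(\omega)=OT_ak$ a.s. The variable $Z-\widehat{OT_a}\dot W$ is therefore shift invariant. It is also centered, so it vanishes.
\end{proof}

\section{Existence and regularity of the renormalization flow}\label{sec:flow}

In this section and the next, $d=2$. Let $\nu$ be arc length on the unit circle $S^1$ divided by $4\pi^2$. For $\theta\in S^1$ define the isometry $\iota_\theta:\R^m\to\M$ by $\iota_\theta v=v\otimes\theta$. If the linear map $a:\M\to\M$ has a positive definite symmetric part, put
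\[
\sigma(a,\theta)=\iota_\theta(\iota_\theta^Ta\,\iota_\theta)^{-1},\qquad Q(a)=\int_{S^1}\sigma\sigma^T\,d\nu .
\]
The matrix $Q(a)$ is the covariance, per unit of logarithmic frequency, of the gradient of the solution of $-\nabla\cdot a\nabla X=\dot W$. It is smooth in $a$ and uniformly positive definite on $\mathcal E$. The \emph{renormalization flow} is the system
\begin{equation}\label{eq:flow}
\partial_t\sA_t(p)=\tfrac12\,Q(\nabla_p\sA_t(p)):\nabla_p^2\sA_t(p),\qquad t>0,\ p\in\M,
\end{equation}
in which the scalar operator $Q:\nabla_p^2$ acts on each component of $\sA_t$.

\begin{remark}
For $m=1$ and symmetric $a$ one finds $Q(a)=(4\pi)^{-1}(\det a)^{-1/2}a^{-1}$. Suppose that $\sA_t$ is the gradient of a convex function. Up to an additive function of time, its Legendre transform $U$ then solves $\partial_tU=(4\pi)^{-1}(\det\nabla^2U)^{1/2}$. After a linear change of time this is the flow of \cite{AGGT}.
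\end{remark}

The flow has a probabilistic representation. Let $\sB$ be a cylindrical Brownian motion on the space $\mathsf H$ of odd functions in $L^2(S^1,\nu;\R^m)$, defined on a separate space $\Omega'$. We call an $\M$-valued It\^o integral \emph{potential} if its integrand has the form $\iota_\theta\psi_t(\theta)$, and \emph{solenoidal} if it has the form $\iota_{\theta^\perp}\psi_t(\theta)$. Here $\psi_t$ is a predictable $m\times m$ matrix, even in $\theta$. The two kinds are orthogonal in $L^2(\Omega')$. Since $\iota_\theta\iota_\theta^T+\iota_{\theta^\perp}\iota_{\theta^\perp}^T=I$, every $\M$-valued It\^o integral is a sum of one of each kind. Let $F=\int_0^1\iota_\theta\,d\sB_t$.

\begin{theorem}\label{thm:flow}
For every $\sA_0\in\mathcal M$, the system \eqref{eq:flow} has a unique solution that is continuous for $t\ge0$, smooth for $t>0$, and satisfies $\sA_t\in\mathcal M$ for all $t$. With $C=C(\Lambda,m)$,
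\begin{equation}\label{eq:smooth}
|\nabla_p^2\sA_t|\le Ct^{-1/2},\qquad|\partial_t\nabla_p\sA_t|\le Ct^{-1}.
\end{equation}
Moreover, let $p\in\M$ and let $P_t$, $0\le t\le1$, solve
\begin{equation}\label{eq:sde}
dP_t=\sigma(a_t)\,d\sB_t,\qquad a_t=\nabla_p\sA_{1-t}(P_t),\qquad P_0=p .
\end{equation}
Then $P_1-p$ is potential and $\sA_0(P_1)-\sA_1(p)-F$ is solenoidal.
\end{theorem}

\begin{proof}
For a smooth solution write $a=\nabla_p\sA$ and $\mathcal L=\partial_t-\frac12Q(a):\nabla_p^2$. Let $\mathsf s$ be the symmetric part of $a$, assumed positive, and write $|v|^2_{\mathsf s}=v\cdot\mathsf sv$.

\emph{Step 1: subsolutions.} For $e,j\in\M$ consider the Fitzpatrick-type function \cite{fitz}
\[
\Phi_{e,j}(a)=\max_{z\in\M}\,(j-az)\cdot(z-e)=\tfrac14|j-ae|^2_{\mathsf s^{-1}} .
\]
We claim that $\mathcal L\,\Phi_{e,j}(a)\le0$. Let $\sigma_1,\dots,\sigma_m\in\M$ be the columns of $\sigma(a,\theta)$, and put $\Gamma=\sigma\iota_\theta^T$ and $b_i=\partial_{\sigma_i}a$. In any direction $v\in\M$, the symmetry of $\nabla_p^2\sA$ gives $\partial_v\sigma_i=-\Gamma(\partial_va)\sigma_i=-\Gamma b_iv$. Differentiating \eqref{eq:flow}, we obtain
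\[
\mathcal La=-\sum_i\int b_i\Gamma b_i\,d\nu .
\]
Let $z$ be the maximizer and $y=z-e$. For any linear map $b$,
\begin{align*}
\Phi_{e,j}(a+\varepsilon b)&=\Phi_{e,j}(a)+\max_v\{-|v|_{\mathsf s}^2-\varepsilon(y+v)\cdot b(z+v)\}\\
&=\Phi_{e,j}(a)-\varepsilon\,y\cdot bz+\tfrac14\varepsilon^2|bz+b^Ty|^2_{\mathsf s^{-1}}+O(\varepsilon^3).
\end{align*}
By the chain rule,
\[
\mathcal L\,\Phi_{e,j}(a)=\sum_i\int\Big(b_i^Ty\cdot\Gamma b_iz-\tfrac14|b_iz+b_i^Ty|^2_{\mathsf s^{-1}}\Big)\,d\nu .
\]
From $\Gamma^Ta\Gamma=\Gamma^T$ we get $v\cdot\Gamma v=|\Gamma v|_{\mathsf s}^2$. The first term of the integrand is therefore $(b_iz+b_i^Ty)\cdot\Gamma b_iz-|\Gamma b_iz|^2_{\mathsf s}$, and Young's inequality proves the claim.

\emph{Step 2: interior estimates.} Assume that $a$ takes values in $\mathcal E$. For $b\in\mathcal E$ set
\[
\Psi_b(a)=\operatorname{tr}[(a-b)^T\mathsf s^{-1}(a-b)].
\]
This is the sum of $4\Phi_{e,be}(a)$ over an orthonormal basis of $\M$, so it is a subsolution. It lies between $\Lambda^{-1}|a-b|^2$ and $\Lambda|a-b|^2$, in the Frobenius norm. We now use a covering argument known from the theory of harmonic maps \cite{caff,lin}.

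Let $\mathcal C_r=[t-r^2,t]\times\overline{B_r(p)}$ with $r^2<t$. The growth lemma of Krylov and Safonov \cite{KS,lieb} gives, for each $\mu>0$, a number $\delta=\delta(\mu,\Lambda,m)>0$ with the following property. Suppose that $\mathcal Lv\le0$ and $v\le M$ in $\mathcal C_r$, where $M>0$, and that $v\le M/2$ on a fraction $\mu$ of the earlier half of $\mathcal C_r$. Then $v\le(1-\delta)M$ in $\mathcal C_{r/2}$.

Let $\alpha>0$ be the diameter of $a(\mathcal C_r)$ and let $r_i=2^{-i}r$. Suppose that $a(\mathcal C_{r_i})$ has diameter at least $\alpha/2$ for $0\le i\le n$. Cover $a(\mathcal C_r)$ by at most $J=J(\Lambda,m)$ balls of radius $\alpha/(8\Lambda)$ centered in this set. For each $i$, one of the balls, with center $c_i$, contains the values of $a$ on a fraction $1/J$ of the earlier half of $\mathcal C_{r_i}$. Let $M_i$ be the maximum of $\Psi_{c_i}$ on $a(\mathcal C_{r_i})$, attained at $a^i$. Then $M_i\ge\alpha^2/(16\Lambda)$, whereas $\Psi_{c_i}\le\alpha^2/(64\Lambda)$ on that ball.

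The growth lemma gives $\Psi_{c_i}(a^l)\le(1-\delta)M_i$ for $l>i$. On the convex hull of $a(\mathcal C_r)$ the function $\Psi_{c_i}$ is $C\alpha$-Lipschitz, so $|a^i-a^l|\ge c\,\delta\alpha$. All these points lie in a set of diameter $\alpha$. Hence $n<n_0(\Lambda,m)$, and the oscillation of $a$ is halved after $n_0$ steps. This is a scale-invariant interior H\"older estimate for $a$.

Comparison with the barriers $\Lambda\varepsilon+(\Lambda|p-p_0|^2+C(t-t_0))/\varepsilon$ gives $|\sA_t-\sA_{t_0}|\le C|t-t_0|^{1/2}$. Each component of $\sA$ solves a scalar linear equation with H\"older coefficients. Repeated use of the interior Schauder estimates \cite{lieb} now gives \eqref{eq:smooth} and bounds on all higher derivatives.

\emph{Step 3: existence.} Assume first that $\sA_0$ has bounded derivatives of all positive orders. Modify $Q$ outside a neighbourhood of $\mathcal E$ so that it is globally smooth, uniformly elliptic, and constant outside a compact set. Freezing the coefficient decouples the system. Schauder estimates and the contraction principle therefore give a local solution with bounded derivatives. It can be continued as long as $a$ is bounded in a parabolic H\"older norm.

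The symmetric part of $a^{-1}$ is $(a^T\mathsf s^{-1}a)^{-1}$. Hence $a\in\mathcal E$ if and only if
\[
\Phi_{0,e}(a)\le\Lambda|e|^2/4\quad\text{and}\quad\Phi_{e,0}(a)\le\Lambda|e|^2/4\qquad\text{for all }e .
\]
By Step 1, the maximum principle and continuity in time, $a$ stays in $\mathcal E$. By Step 2 the solution is global. For general $\sA_0\in\mathcal M$ we mollify $\sA_0$ and pass to the limit with the estimates of Step 2.

\emph{Step 4: representation and uniqueness.} Every solution in the stated class satisfies \eqref{eq:smooth}. So \eqref{eq:sde} has a unique strong solution for $t<1$, measurable in $p$. It extends to $t=1$ because $\sigma$ is bounded. By It\^o's formula and \eqref{eq:flow},
\begin{equation}\label{eq:ito}
d\,\sA_{1-t}(P_t)=a_t\sigma(a_t)\,d\sB_t .
\end{equation}
The assertions on $P_1$ follow from the form of $\sigma$ and from $\iota_\theta^Ta\sigma(a)=I$.

Let $\sA'$ be a second solution with the same initial value, and let $P'$ be its process. By orthogonality $\E(\sA_0(P_1)-\sA_0(P_1'))\cdot(P_1-P_1')=0$, so $P_1=P_1'$. Thus $\sA_1(p)=\E\sA_0(P_1)=\sA_1'(p)$. Other times follow by parabolic scaling.
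\end{proof}

\section{The coefficient in the plane}\label{sec:plane}

We say that a scheme has \emph{resolution $h$} if all functions $R_h\phi$ are supported in a fixed ball and, for some integer $\kappa\ge2$,
\begin{gather}
\|R_h\|_{HS}\le C/h,\qquad\|R_h\phi-\phi\|_{L^2}\le Ch\|\phi\|_V\quad(\phi\in H^1_0(D)),\label{eq:res1}\\
\dist(\phi,V_h)\le Ch\|\phi\|_{H^2},\qquad\dist(\chi v,V_h)\le Ch\|\chi\|_{C^\kappa}\|v\|_V,\label{eq:res2}
\end{gather}
where $\phi,\chi\in C_c^\infty(D)$ and $v\in V_h$ in the second line. All schemes of Example \ref{ex:schemes} have this property. Write $L=\log(1/h)$.

\begin{theorem}\label{thm:plane}
Let $d=2$, let the scheme have resolution $h$, and let $A_h$ be independent of $x$. Assume that
\[
L^{-1/2}A_h(\sqrt L\,p)\to\sA_0(p)\ \text{ for every }p,\qquad L^{-1/2}f_h\to f\ \text{ in }V^* .
\]
Let $\sA_t$ be the flow starting from $\sA_0$, and let $u\in V$ solve $\int_D\sA_1(\nabla u)\cdot\nabla\phi+[u,\phi]=\langle f,\phi\rangle$ for all $\phi\in V$. Then $L^{-1/2}X_h\to u$ in $L^2(\Omega\times D)$, and \eqref{eq:main} holds without passing to a subsequence, with the coefficient
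\[
\bar a(x)=\nabla_p\sA_1(\nabla u(x)).
\]
\end{theorem}

No convergence of derivatives of $A_h$ is assumed. By compactness of $\mathcal K$, the assumption on $A_h$ always holds along a subsequence.

We need three lemmas. Let $\Pi_I$ be the Fourier multiplier of the set $\{|\xi|\in I\}$. On functions supported in a fixed ball, $\|\Pi_{\le K}\|_{HS}\le CK$. We split $V=H^1_0(D)\oplus\mathcal H$, where $\mathcal H$ consists of the harmonic functions in $V$. Unless stated otherwise, random elements converge in mean square.

\begin{lemma}\label{lem:loads}
The embedding $\mathcal H\to L^2(D)$ is Hilbert--Schmidt, and $\|R_h-\Pi_{[1,1/h]}\|_{HS(V,L^2)}\le C$. If $K\to\infty$ and $2Kh\le1$, then $N=\Pi_{[K,2K]}R_h$ satisfies
\[
\|N\|_{HS(L^2,L^2)}\le CK,\quad\|N\|_{H_0^1\to L^2}\le C/K,\quad\|N\|_{HS(V,L^2)}\le C,\quad\|N\|_{HS(\mathcal H,L^2)}\to0 .
\]
\end{lemma}

\begin{proof}
The mean value property and the embedding $H^1\subset L^8$ give $|\phi(x)|^2\le C\dist(x,\partial D)^{-1/2}\|\phi\|_V^2$ for $\phi\in\mathcal H$. The weight is integrable, which proves the first claim. The last claim follows, since $N\to0$ strongly.

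Suppose that an operator has Hilbert--Schmidt norm $O(K)$ on $L^2(D)$ and operator norm $O(1/K)$ on $H^1_0$. Then its Hilbert--Schmidt norm on $H^1_0$ is $O(1)$. To see this, use the second bound on the $O(K^2)$ Dirichlet eigenfunctions with eigenvalue below $K^2$, and the first on the others. By \eqref{eq:res1} the two bounds hold for $N$, and for $R_h-\Pi_{\le1/h}$ with $1/h$ in place of $K$. Finally, $\Pi_{\le1}$ is Hilbert--Schmidt on $L^2(D)$.
\end{proof}

Next we turn functionals of $\sB$ into random fields, following the idea of the stationary lift in \cite{AGGT}. For $\zeta\in L^2((0,1);\mathsf H)$ let $\Upsilon_\zeta$ be the real function with Fourier transform
\[
\frac{i}{\sqrt L\,|\xi|}\,\zeta\Big(\frac{\log|\xi|}L,\frac\xi{|\xi|}\Big)\,1_{\{1\le|\xi|\le1/h\}} .
\]
The map $\zeta\mapsto\Upsilon_\zeta$ is an isometry into $L^2(\R^2)$. Hence, for each $x$, the variables $\dot W(\Upsilon_\zeta(x-\cdot))$ are the Wiener integrals of a copy $\sB^{h,x}$ of $\sB$. For $Z\in L^2(D\times\Omega')$ put $Z^h(x)=Z(x,\sB^{h,x})$. The map $Z\mapsto Z^h$ is an isometry into $L^2(D\times\Omega)$, and it commutes with pointwise operations.

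\begin{lemma}\label{lem:lift}
Let $Z\in L^2(D\times\Omega')$ be an $\M$-valued It\^o integral for a.e.\ $x$.
\begin{enumerate}
\item[(a)] If $Z$ is potential, there are random $\phi_h\in H^1_0(D)$ such that $\|\phi_h\|_{L^2}$, $\|\nabla\phi_h-Z^h\|_{L^2}$ and $\dist(\phi_h,V_h)$ tend to zero.
\item[(b)] If $Z$ is solenoidal, the functional $\phi\mapsto\int_DZ^h\cdot\nabla\phi$ tends to zero in $V^*$.
\item[(c)] If the integrand of $Z$ vanishes for $t\le\eta$, then $\Pi_{\le h^{-\eta}}Z^h\to0$ in $L^2(\R^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By isometry and linearity it suffices to treat a total set of integrands. For (a), take
\[
Z=\chi(x)\,Y\int_{t_1}^{t_2}\iota_\theta\psi(\theta)\,d\sB_t,\qquad0\le t_0<t_1<t_2<1,
\]
where $\chi\in C_c^\infty(D)$ and $Y$ is a polynomial in Wiener integrals over $[0,t_0]$. The lift of the integral is $\nabla y$, where $y$ is a stationary Gaussian field with spectrum in $h^{-t_1}\le|\xi|\le h^{-t_2}$. In all moments,
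\[
y=O(h^{t_1}),\quad\nabla y=O(1),\quad\nabla^2y=O(h^{-t_2}),\quad\nabla^nY^h=O(h^{-nt_0}).
\]
So $\phi_h=\chi Y^hy$ satisfies $\phi_h=O(h^{t_1})$ and $\nabla\phi_h-Z^h=O(h^{t_1-t_0})$. By \eqref{eq:res2}, $\dist(\phi_h,V_h)=O(h^{1-t_2})$.

In the solenoidal case $\nabla\phi_h$ is replaced by $\nabla^\perp\phi_h$, which is orthogonal to all gradients. This gives (b). In (c) we may take $t_0\ge\eta$, and then $\Pi_{\le h^{-\eta}}\nabla\phi_h=O(h^{t_1-\eta})$.
\end{proof}

From now on $P_t(x)$ is the solution of \eqref{eq:sde} that starts at $\nabla u(x)$. We put
\[
Z_t=(P_t,\sA_{1-t}(P_t)),\qquad U=(\nabla X_h,A_h(\nabla X_h)).
\]

\begin{lemma}\label{lem:leading}
We have $L^{-1/2}X_h\to u$ and $L^{-1/2}U-Z_1^h\to0$ in $L^2(D)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:lift}(a) to $P_1-\nabla u$, and let $v_h$ be the projection of $u+\phi_h$ onto $V_h$. Then $\nabla v_h-P_1^h\to0$, and $v_h\to u$ in $L^2(D)$ and in $L^2(\partial D)$. The Lipschitz bound, the isometry and dominated convergence give
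\[
L^{-1/2}A_h(\sqrt L\,\nabla v_h)-\sA_0(P_1)^h\to0 .
\]
By Theorem \ref{thm:flow}, Lemma \ref{lem:lift}(b) and the equation for $u$,
\[
\int_DL^{-1/2}A_h(\sqrt L\,\nabla v_h)\cdot\nabla\phi+[v_h,\phi]=\langle f,\phi\rangle+\int_DF^h\cdot\nabla\phi
\]
up to an error that tends to zero in $V^*$.

On $H^1_0$ the last integral equals $L^{-1/2}\dot W(\Pi_{[1,1/h]}\phi)$. On $\mathcal H$ it tends to zero by Lemma \ref{lem:lift}(a), since $F$ is potential and $\nabla\mathcal H\perp\nabla H^1_0$. By Lemma \ref{lem:loads} it therefore differs from $L^{-1/2}\dot W_h$ by $o(1)$ in $V^*$. Stability of \eqref{eq:discrete} gives $L^{-1/2}X_h-v_h\to0$ in $V$.
\end{proof}

The error in Lemma \ref{lem:leading} is $o(\sqrt L)$, whereas the fluctuations of $X_h$ are of order one. The squared error is, however, spread over about $L$ octaves of frequency. We select an octave where it is small, and resample the noise there to test the monotonicity inequality.

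\begin{proof}[Proof of Theorem \ref{thm:plane}]
Take a subsequence along which \eqref{eq:linresp} holds with some $a$. It suffices to prove that $a=\bar a$. Fix $\ell\in L^2(D)$ and put $H=(\nabla w_h(\ell),q_h(\ell))$, which is bounded in $L^2$.

\emph{Step 1: choice of the octave.} Let $\Sigma(b)=(\sigma(b),b\sigma(b))$ and $G=\int_0^1\Sigma(\bar a(x))\,d\sB_t$. By \eqref{eq:sde} and \eqref{eq:ito},
\[
Z_1-G=Z_0+\int_0^1(\Sigma(a_t)-\Sigma(\bar a))\,d\sB_t .
\]
Let $0<\eta\le1/2$. By \eqref{eq:smooth} we have $\E|a_t-\bar a|^2\le Ct$ for $t\le\eta$, so the integral over $[0,\eta]$ has norm at most $C\eta$. Lemma \ref{lem:lift}(c) applies to the integral over $[\eta,1]$, and $Z_0$ is a fixed function in $L^2$. With Lemma \ref{lem:leading} we obtain
\[
\limsup_{h\to0}L^{-1}\E\big\|\Pi_{[h^{-\eta/2},h^{-\eta}]}(U-\sqrt L\,G^h)\big\|^2_{L^2}\le C\eta^2 .
\]
Put $\eta=1/M$. This frequency range contains $\lfloor L/(8M\log M)\rfloor$ non-overlapping intervals of the form $I=[K/M,KM^3]$. For one of them,
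\[
\E\|\Pi_I(U-\sqrt L\,G^h)\|^2+\E\|\Pi_IH\|^2\le CM^{-1}\log M+o(1).
\]
Let $M\to\infty$ sufficiently slowly as $h\to0$. We obtain deterministic $K$ and $M$ such that $K/M\to\infty$, $h(KM^3)^n\to0$ for every $n$, and
\begin{equation}\label{eq:octave}
\Pi_I(U-\sqrt L\,G^h)\to0,\qquad\Pi_IH\to0 .
\end{equation}

\emph{Step 2: resampling.} Let $\dot W^\circ$ be an independent white noise. Then $\dot W'=\dot W+\Pi_{[K,2K]}(\dot W^\circ-\dot W)$ is again a white noise, and primes will refer to it. By Lemma \ref{lem:loads},
\begin{equation}\label{eq:resample}
\E\|X_h'-X_h\|_V^2\le C,\qquad\E\|\dot W_h'-\dot W_h\|^2_{L^2}\le CK^2 .
\end{equation}
The field $G^h$ is linear in the noise, and
\[
g:=\sqrt L\,((G^h)'-G^h)=\big(\gamma^\circ-\gamma,\ \bar a(\gamma^\circ-\gamma)\big).
\]
Here $\gamma(x)$ and $\gamma^\circ(x)$ depend only on $\dot W$ and $\dot W^\circ$, respectively. Both are centered Gaussian with covariance $(\log2)\,Q(\bar a(x))$.

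We have $g-\Pi_{[K/2,4K]}g\to0$. Indeed, by isometry we may replace the symbol $\Sigma(\bar a(x))$ by a product $\chi(x)\psi(\theta)$. Then $g$ is $\chi$ times a stationary field with spectrum in $K\le|\xi|\le2K$, and the mean square error is at most $C\|\Pi_{\ge K/2}\chi\|^2$.

Given the noise outside this annulus, $U$ and $U'$ are independent and identically distributed. Lemma \ref{lem:var}, with $O=\Pi_{\le K/M}$ on $L^2(D)$, and Lemma \ref{lem:loads} give
\[
\E\|\Pi_{\le K/M}(U'-U)\|^2\le C\Big(\frac KM\,\|N\|_{H^1_0\to L^2}+\|N\|_{HS(\mathcal H,L^2)}\Big)^2\to0 .
\]
Put $w=S_h(\dot W_h+\ell)-X_h'$ and $(\nabla w,q)=H+U-U'$. Let $(e,j)=\Pi_{\le K/M}H$. Combining the above with \eqref{eq:octave} for both noises, we find
\begin{equation}\label{eq:gap}
\Pi_{[4K,KM^3]}(\nabla w,q)\to0,\qquad(e_0,j_0):=\Pi_{\le4K}(\nabla w,q)=(e,j)-g+o(1).
\end{equation}

\emph{Step 3: monotonicity at low frequencies.} By \eqref{eq:mon}, $q\cdot\nabla w\ge0$. We claim that for every $D'\Subset D$
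\begin{equation}\label{eq:negative}
\E\int_{D'}(e_0\cdot j_0)_-\,dx\to0 .
\end{equation}
Subtract the equations for $S_h(\dot W_h+\ell)$ and $X_h'$, and use \eqref{eq:resample}. For all $\phi\in H^1_0(D)$ this gives
\begin{equation}\label{eq:test}
\Big|\int q\cdot\nabla\phi\Big|\le\Theta\,\big(\|\phi\|_{L^2}+\dist(\phi,V_h)\big),\qquad\E\Theta^2\le CK^2 .
\end{equation}
Let $\psi$ be the indicator of $\{x\in D':e_0\cdot j_0<0\}$. With a nonnegative even mollifier $\rho$, put $\zeta=\rho_{1/(KM)}*\psi$ and $\bar w=\rho_{1/(KM^2)}*w$. For small $h$ we have $\zeta\in C_c^\infty(D)$, $0\le\zeta\le1$ and $\|\zeta\|_{C^n}\le C_n(KM)^n$. Moreover, using \eqref{eq:res2} for the second bound,
\[
\|w-\bar w\|_{L^2(\operatorname{supp}\zeta)}\le\frac{C\|w\|_V}{KM^2},\qquad\dist(\zeta(w-\bar w),V_h)\le Ch(KM^2)^\kappa\|w\|_V .
\]
Up to errors that tend to zero in $L^1(\Omega)$,
\[
0\le\int\zeta\,q\cdot\nabla w\approx\int\zeta\,q\cdot\nabla\bar w\approx\int\zeta\,q\cdot e_0\approx\int\zeta\,j_0\cdot e_0\approx\int\psi\,j_0\cdot e_0 .
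\]
The first approximation is \eqref{eq:test} with $\phi=\zeta(w-\bar w)$, the term containing $\nabla\zeta$ being $O(1/M)$. The second follows from \eqref{eq:gap}, because the multiplier of $\rho_{1/(KM^2)}$ tends uniformly to one on $|\xi|\le4K$ and to zero on $|\xi|\ge KM^3$. The third follows from \eqref{eq:gap} and $\|\nabla(\zeta e_0)\|\le CKM\|e_0\|$. The last follows from $\|\nabla(j_0\cdot e_0)\|_{L^1}\le CK\|j_0\|\|e_0\|$. This proves \eqref{eq:negative}.

\emph{Step 4: identification.} We use Minty's device with a Gaussian test vector. For $p,z\in\M$ and $b\in\mathcal E$ let
\[
\Xi(p,z,b)=\E\big((p-Y)\cdot(z-bY)\big)_-,\qquad Y\sim\mathcal N(0,(\log2)\,Q(b)).
\]
This function is continuous. It is positive when $z\ne bp$, because $Y$ has full support and the product is negative at $Y=p+\varepsilon(z-bp)$ for small $\varepsilon>0$.

The field $\gamma^\circ$ is independent of $(e,j,\gamma)$. Hence \eqref{eq:gap} and \eqref{eq:negative} give
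\[
\E\int_{D'}\Xi(e+\gamma,\,j+\bar a\gamma,\,\bar a)\,dx\to0 .
\]
The arguments of $\Xi$ are bounded in $L^2(\Omega\times D)$. It follows that $j-\bar ae\to0$ in measure on $\Omega\times D$. On the other hand, $(e,j)$ converges weakly to $(\nabla T_a\ell,a\nabla T_a\ell)$ by \eqref{eq:linresp}, since $K/M\to\infty$. Therefore $(a-\bar a)\nabla T_a\ell=0$. The functions $T_a\ell$ with $\ell\in L^2(D)$ are dense in $V$, so $a=\bar a$.
\end{proof}

\section{Examples and extensions}\label{sec:further}

In this section $f_h=0$.

\begin{example}
\begin{enumerate}
\item Let $d=2$, and let $A_h=A\in\mathcal M$ be odd, with $A(tp)/t\to\sA_0(p)$ as $t\to\infty$. By uniqueness of the flow $\sA_1$ is odd, so $u=0$. For every scheme with resolution $h$, the solutions $X_h$ themselves converge to the Gaussian field $\widehat T_{\bar a}\dot W$, where $\bar a=\nabla_p\sA_1(0)$.

\item Let $d\ge2$, and suppose that $|A_h(x,p)-a_0(x)p|\le C$. By \eqref{eq:linresp}, $|(a-a_0)\nabla T_a\ell|\le2C$ for all $\ell$, so $a=a_0$. For instance, the total variation term in $A(p)=p+\mu p/\sqrt{1+|p|^2}$, $\mu>0$, has no effect on the limit.

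\item Subsequences cannot be avoided in Theorem \ref{thm:main}, even for a fixed $A$. Let $d=2$ and $A(p)=(2+\sin\log\log(e^{10}+|p|))p$. By Theorem \ref{thm:plane}, applied along suitable sequences, every $a=\mu I$ with $1\le\mu\le3$ occurs.
\end{enumerate}
\end{example}

For $d\ge3$ and differentiable $A$, the coefficient can be identified by classical stochastic homogenization \cite{JKO}.

\begin{theorem}\label{thm:high}
Let $d\ge3$, $V_h=V=H^1_0(D)$ and $R_h\phi=\rho_h*\phi$. Let $A_h=A\in\mathcal K$ be of class $C^1$, and assume that $\nabla_pA(tp)$ converges uniformly on $|p|=1$ as $t\to\infty$. Put $\sA_0(p)=\lim_{t\to\infty}A(tp)/t$, and let $P$ be the centered, square integrable stationary gradient field with $-\nabla\cdot\sA_0(P)=\rho*\dot W$. Then \eqref{eq:main} holds without passing to a subsequence, and $a$ is the homogenized matrix of $\nabla_p\sA_0(P)$.
\end{theorem}

\begin{proof}
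Since $d\ge3$, the field $\nabla(-\Delta)^{-1}\rho*\dot W$ is stationary, ergodic and square integrable. So $P$ exists and is unique, by strong monotonicity on the Hilbert space of centered stationary gradients. Difference quotients show that $P\in H^1_{\rm loc}$. Hence $\rho*\dot W=-\nabla\cdot\sA_0(P)$ vanishes a.e.\ on $\{P=0\}$. It follows that $P\ne0$ a.e., and $\nabla_p\sA_0(P)$ is well defined.

Rescaling gives a field $P_h$ with the law of $P(\cdot/h)$ and with $-\nabla\cdot\sA_0(P_h)=h^{d/2-1}\dot W_h$ in $D$. The potential of $P$ is sublinear, so there are $\phi_h\in H^1_0(D)$ with $\phi_h\to0$ and $\nabla\phi_h-P_h\to0$ in $L^2$. As in Lemma \ref{lem:leading}, stability of \eqref{eq:discrete} gives $h^{d/2-1}\nabla X_h-P_h\to0$. Now
\[
q_h(\ell)=a_h\nabla w_h(\ell),\qquad a_h=\int_0^1\nabla_pA(\nabla X_h+t\nabla w_h(\ell))\,dt,
\]
and $a_h-\nabla_p\sA_0(P_h)\to0$ in measure. The adjoint correctors of $\nabla_p\sA_0(P_h)$ have stationary, hence equi-integrable, squared gradients. They therefore serve as oscillating test functions for $a_h$ as well. Tartar's method \cite{JKO,tartar} then identifies $a$ in \eqref{eq:linresp} with the homogenized matrix.
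\end{proof}

Nonlinear terms of order zero do survive when $d\le3$. In these dimensions the operator
\[
O:V\to\HH=L^2(D)\times L^2(\partial D),\qquad Ov=(v,v|_{\partial D}),
\]
is admissible, since $s_n(O)=O(n^{-1/(2d-2)})$. The pair $\widehat{OT_a}\dot W$ consists of the field $X=\widehat T_a\dot W$ and its measurable trace in the sense of \cite{LRH}. For monotone Lipschitz maps $g_1,g_2:\R^m\to\R^m$, define $\mathcal G:\HH\to V^*$ by
\[
\langle\mathcal G(z_1,z_2),\phi\rangle=\int_Dg_1(z_1)\cdot\phi\,dx+\int_{\partial D}g_2(z_2)\cdot\phi\,dS .
\]

\begin{theorem}
Let $d\in\{2,3\}$ and let $A_h$ be odd in $p$. Let $Y_h=S_h(\dot W_h-\mathcal G(OY_h))$ be the approximate solution of \eqref{eq:bvp} with $g_1(Y_h)$ added to the equation and, in the Neumann and Robin cases, $g_2(Y_h)$ added to the boundary condition. Along the subsequence constructed in Theorem \ref{thm:main}, $Y_h\to X+w$ in probability in $L^2(D)$, where $w\in V$ is the unique solution of
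\begin{equation}\label{eq:semi}
w=-T_a\,\mathcal G(\widehat{OT_a}\dot W+Ow).
\end{equation}
\end{theorem}

Equation \eqref{eq:semi} says that $Y=X+w$ solves $-\nabla\cdot a\nabla Y+\lambda Y+g_1(Y)=\dot W$, with $Y=0$ or $(a\nabla Y)n+\beta Y+g_2(Y)=0$ on the boundary.

\begin{proof}
Both problems are uniquely solvable by monotonicity. Passing to a further subsequence, we may assume that $OX_h\to\widehat{OT_a}\dot W$ almost surely. The difference $v_h=Y_h-X_h$ equals $w_h(\ell_h)$ with $\ell_h=-\mathcal G(OX_h+Ov_h)$. Testing \eqref{eq:response} with $v_h$ gives $\|v_h\|_V\le C\|\mathcal G(OX_h)\|_{V^*}$, so $v_h$ is a.s.\ bounded.

If $v_h\rightharpoonup v$ along a subsequence, then $\ell_h$ converges in $V^*$, because $O$ is compact. By \eqref{eq:linresp} and the uniform Lipschitz bound on $w_h$, the limit $v$ solves \eqref{eq:semi}. Hence $v_h\rightharpoonup w$.
\end{proof}

\section{Conclusions}

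In dimensions $d\ge2$, a uniformly elliptic nonlinearity in the gradient affects the fluctuations of a white noise BVP only through a deterministic linear coefficient. Such nonlinearities therefore cannot produce non-Gaussian priors that are stable under mesh refinement, however they are tuned to the mesh.

The results give no rates of convergence, and they do not cover degenerate operators such as the $p$-Laplacian. For $d\ge3$ the coefficient has been identified only under the additional assumptions of Section \ref{sec:further}.

\end{document}
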